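\documentclass[11pt,a4paper,aps,preprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\STr}{\mathrm{STr}\,}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Noncommutative supersymmetric Chern-Simons-matter model to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the massless ${\cal N}=2$ Chern-Simons-matter model on three-dimensional Moyal space, together with its ${\cal N}=1$ deformations, for gauge group $U(N)$ and any number of fundamental flavors. We prove that, at every loop order, all one-particle irreducible functions are ultraviolet renormalizable and infrared finite at nonexceptional momenta, and that their UV/IR singularities are at most logarithmic. The marginal counterterms are those of the genus-zero commutative theory. The proof uses flow equations in a covariant gauge without ghosts, whose residual symmetry removes the linear singularity. In the usual linear gauges we obtain the same bounds and the Slavnov-Taylor identities, assuming only that the commutative model has no anomaly. A two-loop example shows that logarithms do occur.
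\end{abstract}

\maketitle

\section{Introduction}

Field theories with noncommuting coordinates describe open strings in a background two-form field~\cite{SW}. Their fields are multiplied according to the Moyal rule
\begin{equation}
e^{ipx}*e^{iqx}=e^{ip\wedge q}\,e^{i(p+q)x},\qquad p\wedge q=\tfrac12\Theta^{mn}p_mq_n .
\end{equation}
Planar graphs keep their ultraviolet (UV) divergences~\cite{Filk}. In nonplanar graphs the phases turn these divergences into infrared (IR) singularities at $\Theta p=0$~\cite{MRS}. If this UV/IR mixing produces a pole, repeated insertions destroy the loop expansion. In three dimensions $\Theta$ has rank two, so two insertions of $1/|\Theta p|$ are already not integrable.

Supersymmetry is expected to leave only logarithms~\cite{MST}, as it does in the Wess-Zumino model~\cite{WZ}. For the supersymmetric Maxwell-Chern-Simons theory, poles were excluded at all orders in Ref.~\cite{MCS}. That theory is super-renormalizable, and only its one-loop graphs can diverge linearly.

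Chern-Simons-matter models have linearly divergent graphs at every order. Bevilaqua and Lehum~\cite{BL} constructed the noncommutative ${\cal N}=2$ model and showed, for $U(1)$, that the linear divergences cancel in the one-loop two-point functions. They gave symmetry arguments for higher orders, and left the group $U(N)$ and the Ward identities for future work. Martin, Trampeti\'c and You later found no UV/IR singularities in the one-loop functions of the Abelian noncommutative ABJM theory~\cite{MTY}.

Going beyond one loop requires more than a list of the local invariant counterterms, because a nonplanar graph is neither local nor Lorentz invariant. The available general theorems do not settle the matter either. The convergence theorem of Chepelev and Roiban~\cite{CR} assumes massive propagators and treats graphs one by one, so it does not see cancellations. The flow equation analysis of Griguolo and Pietroni~\cite{GP} concerns the scalar theory, whose loop expansion is IR divergent.

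Here we prove renormalizability and the absence of power-like UV/IR mixing for the model of Ref.~\cite{BL}, at every order, for every $N$ and for any number of legs. The framework is the flow equation method~\cite{Pol,Wet,BDM,KK}, which was organized by ribbon topology, for a different model, in Ref.~\cite{GW}. We add two ingredients. One is a gauge with a residual symmetry that survives the cutoff and forbids a gauge mass. The other is a class of bounds that follows the Moyal phases through the flow.

The paper has the following plan. Section~\ref{model} presents the action, the gauge and the cutoff. Section~\ref{div} gives the power counting with phases. In Sec.~\ref{ea} we prove the main result, Theorem 1, which needs no assumption about anomalies. Section~\ref{st} treats the linear gauges, the Slavnov-Taylor identities and the two-loop example. Section~\ref{cr} lists what remains open. Propagators and phases are worked out in two appendices.

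\section{The classical model}\label{model}

We use ${\cal N}=1$ superspace with the conventions of Ref.~\cite{GGRS} and Euclidean momenta, so that $(D^2)^2=-p^2$. We write $|\Theta p|=\vartheta|p_\perp|$, where $\vartheta>0$ and $p_\perp$ is the projection on the noncommutative plane. The gauge superfield $\Gamma_\alpha$ is an $N\times N$ matrix, and the matter superfield $\phi$ is an $N\times N_f$ matrix. All products are Moyal products. After rescaling the fields so that $g^2$ counts loops, the action is
\begin{align}\label{cl}
S_{\rm cl}=\Tr\!\int d^5z\Big\{&-\frac12\Gamma^\alpha W_\alpha-\frac{i}{12}\{\Gamma^\alpha,\Gamma^\beta\}D_\beta\Gamma_\alpha-\frac1{24}\{\Gamma^\alpha,\Gamma^\beta\}\{\Gamma_\alpha,\Gamma_\beta\}\nonumber\\
&-\frac12\overline{\nabla^\alpha\phi}\,\nabla_\alpha\phi+\lambda(\bar\phi\phi)^2\Big\},
\end{align}
where $\nabla_\alpha=D_\alpha-i\Gamma_\alpha$ and $W_\alpha=\frac12D^\beta D_\alpha\Gamma_\beta+\cdots$ is the field strength. The ${\cal N}=2$ model of Ref.~\cite{BL} has $\lambda=1/4$, but we allow any $\lambda$. The gauge transformations are
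\begin{equation}
\delta_K\Gamma_\alpha=D_\alpha K+i[K,\Gamma_\alpha],\qquad \delta_K\phi=iK\phi,\qquad \delta_K\bar\phi=-i\bar\phi K .
\end{equation}

The vector connection $\Gamma_m$ is defined by $\{\nabla_\alpha,\nabla_\beta\}=2i(\partial_{\alpha\beta}-i\Gamma_{\alpha\beta})$. Thus
\begin{equation}
\Gamma_{\alpha\beta}=-\frac i2(D_\alpha\Gamma_\beta+D_\beta\Gamma_\alpha)-\frac12\{\Gamma_\alpha,\Gamma_\beta\},\qquad
\delta_K\Gamma_m=\partial_mK+i[K,\Gamma_m].
\end{equation}
We impose the nonlinear condition $\partial^m\Gamma_m=0$ with a multiplier superfield $b$:
\begin{equation}\label{S}
S=S_{\rm cl}+\Tr\!\int d^5z\,B^m\Gamma_m,\qquad B_m=\partial_mb+\beta_m .
\end{equation}
The external source $\beta_m$ only serves to make $B_m$ an independent argument. At the linear level the condition is equivalent to $D^\alpha\Gamma_\alpha=0$, so $\Gamma_\alpha$ has the usual Landau propagator.

This gauge needs no ghosts. The Faddeev-Popov operator $K\mapsto\partial^m(\partial_mK+i[K,\Gamma_m])$ has no spinor derivative acting on $K$. The ghost propagator is then proportional to $\delta^2(\theta_1-\theta_2)/p^2$, and every ghost loop contains $\delta^2(0)=0$.

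It also leaves a residual symmetry. With $\delta_Kb=i[K,b]$ and $\delta_K\beta_m=i[K,\beta_m]$ we find
\begin{equation}\label{tree}
\delta_KS=\Tr\!\int d^5z\,\big(B^m\partial_mK+i[\partial^mK,b]\,\Gamma_m\big).
\end{equation}
This vanishes when $K=K(\theta)$ does not depend on $x$. We call such transformations \emph{rigid}. They still shift $\Gamma_\alpha$ by $D_\alpha K$.

Let $\Phi$ denote all quantum fields. We cut off the IR with a momentum-dependent supersymmetric mass, a type of regulator familiar from Wess-Zumino flows~\cite{SBW}:
\begin{equation}\label{R}
\frac12\Phi R\Phi=\Tr\!\int d^5z\Big(\frac12\Gamma^\alpha r\,\Gamma_\alpha+\bar\phi\, r\phi+\frac\kappa2\,b\,r\,b\Big),\qquad r(p)=\kappa\,\chi(p/\kappa).
\end{equation}
Here $\chi$ is real, smooth and radial, equals $1$ in the unit ball and vanishes outside the ball of radius $2$. No spinor derivative appears in (\ref{R}), so a rigid transformation changes it only by a term linear in $\Gamma_\alpha$.

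The one-particle irreducible (1PI) functional $S_\kappa$, with the term (\ref{R}) removed, obeys~\cite{Wet,BDM}
\begin{equation}\label{flow}
\partial_\kappa S_\kappa=\frac{g^2}2\STr\big[\dot R\,G\big],\qquad G=(S_\kappa''+R)^{-1}.
\end{equation}
Dots denote $\partial_\kappa$, and primes denote derivatives with respect to $\Phi$. The UV cutoff is imposed by prescribing a bare action $S_\Lambda=S+O(g^2)$ at $\kappa=\Lambda$. Iterating (\ref{flow}) then generates the 1PI supergraphs with cutoffs $\kappa$ and $\Lambda$. Terms with fewer than two legs do not enter the right side, and we omit them until Sec.~\ref{st}.

\section{Structure of the divergences}\label{div}

Supersymmetry allows us to write every term of $S_\kappa$ in the form
\begin{equation}\label{exp}
g^{2\ell}N^hN_f^{h'}\int d^2\theta\prod_id^3p_i\;\delta\Big(\sum_ip_i\Big)\,V(p)\prod_{j=1}^tE(w_j)\,\Tr\prod_{i\in w_j}D^{I_i}\Phi_i(p_i,\theta).
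\end{equation}
The legs $\Phi_i$ are $\Gamma_\alpha$, $\phi$, $\bar\phi$ or $B_m$. Each $D^{I_i}$ is $1$, $D_\alpha$ or $D^2$, and one chosen leg carries no derivative. The legs are divided into ordered words $w_1,\dots,w_t$, one for each trace. A word $w$ has total momentum $P_w$ and planar phase $E(w)=\exp(i\sum_{i<i'}p_i\wedge p_{i'})$. The genus $\gamma$ is given by Euler's relation
\begin{equation}\label{euler}
\ell=2\gamma+h+h'+t-1 .
\end{equation}
We keep $N$ and $N_f$ generic, so that all identities hold separately for each trace structure and genus. Any particular group, including $U(1)$, is recovered by summing the terms (\ref{exp}).

The fields $\Gamma_\alpha$ and $\phi$ have dimension $1/2$, and $B_m$ has dimension $1$. A coefficient function $V$ with $n_\Gamma$, $n_\phi$ and $n_B$ legs of each kind and $N_D$ spinor derivatives therefore has dimension
\begin{equation}
\omega=2-\frac{n_\Gamma}2-\frac{n_\phi}2-n_B-\frac{N_D}2 ,
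\end{equation}
as in Ref.~\cite{BL}. Both $n_\phi$ and $n_\Gamma+N_D$ are even, so $\omega$ is an integer. It is positive only for
\begin{equation}\label{rel}
\Tr\bar\phi\phi,\qquad \Tr\Gamma_\alpha\Gamma_\beta,\qquad \Tr\Gamma_\alpha\,\Tr\Gamma_\beta ,
\end{equation}
which have $\omega=1$. The last of these is the possible source of a pole $1/|\Theta p|$.

To take the phases into account, let $y=\max_j|\Theta P_{w_j}|$. Let $y_0$ be the smallest \emph{nonzero} value of $|\Theta\sum_{j\in J}P_{w_j}|$ over all sets $J$ of words, with $y_0=\infty$ if there is none. Single-trace terms have $y=0$. Fix a scale $\mu\le\Lambda$ and put
\begin{equation}
L(\kappa)=2+\Big|\ln\frac\kappa\mu\Big|+\big|\ln\vartheta\mu^2\big|+\ln_+\frac1{\mu y_0},\qquad
\eta_\gamma=\begin{cases}1,&\gamma=0,\\ (1+\vartheta\kappa^2)^{-1/4},&\gamma>0,\end{cases}
\end{equation}
where $\ln_+=\max(\ln,0)$. A momentum derivative is called \emph{tangential} if it keeps every $\Theta P_{w_j}$ fixed. Such derivatives do not change $y$ or $y_0$.

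We write $V\in\cO(\omega)$ if $V$ is smooth in the tangential directions and, for every tangential derivative $\partial^u$ and every $\nu\ge0$,
\begin{equation}\label{class}
|\partial^uV|\le C\,\kappa^{\omega-|u|}\Big(1+\frac{|p|}\kappa\Big)^aL^a\,(1+\kappa y)^{-\nu}\,\eta_\gamma .
\end{equation}
The bound is required at all momenta and for $0<\kappa\le\Lambda$. The constants $C$ and $a$ may depend on $V$, $u$ and $\nu$, but not on $p$, $\kappa$, $\Lambda$, $\mu$ or $\Theta$. Their values may change from line to line. We say that $V$ is \emph{of class} $\cO$ if (\ref{class}) holds with $\omega$ equal to its dimension.

\medskip\noindent{\bf Lemma.} \emph{(a) Joining two functions of class $\cO$ by a propagator gives functions of class $\cO$. (b) Suppose that a function of class $\cO$ has two legs with momenta $k$ and $-k$, and vanishes for $|k|>3\kappa$. Contracting these legs and integrating over $k$ gives functions of class $\cO$.}

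\medskip\noindent\emph{Proof.} The $D$-algebra multiplies coefficient functions by homogeneous polynomials in the momenta. The propagators obey (\ref{prop}) of Appendix~\ref{app1}. Both preserve the class. By (\ref{ph1}) of Appendix~\ref{app2}, moving the starting point of a word produces a phase whose tangential derivatives each cost a factor $Cy\le C\kappa^{-1}(1+\kappa y)$. This is harmless, since $\nu$ is arbitrary.

(a) The words $(w,k)$ and $(-k,w')$, with momenta $P_1$ and $P_2$, merge into $ww'$. By (\ref{ph2}) the extra phase is $e^{-iP_1\wedge P_2}$. The other words survive. Momentum conservation in each factor expresses $P_1$ and $P_2$ as sums over surviving words. Hence a tangential derivative of the result is tangential for both factors and leaves the phase fixed. For the same reason, $y_0$ of the result is not larger than that of either factor. Finally $y\le y^{(1)}+y^{(2)}$, and the genera add. Multiplying the two bounds gives (\ref{class}).

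(b) Quantities before the contraction carry the label ``in''. An empty word stands for a factor $N$ or $N_f$.

Suppose first that both legs lie in one word $(k,w,-k,w')$. It splits into $w$ and $w'$, and by (\ref{euler}) the genus is unchanged. By (\ref{ph3}) the extra phase is $\exp(2ik\wedge P_w+iP_w\wedge P_{w'})$. Tangential derivatives of the result, taken at fixed $k$, leave this phase fixed and are tangential for the integrand. Also $y_0\le y_{0,\rm in}$, and the latter does not depend on $k$. Derivatives in $k$ are tangential for the integrand too. Integrating by parts up to $\nu$ times therefore gives a factor $(1+\kappa|\Theta P_w|)^{-\nu}$, besides the volume $\kappa^3$. Since $y\le y_{\rm in}+|\Theta P_w|$, the bound follows.

Suppose next that the legs lie in different words $(w,k)$ and $(-k,w')$. These merge, and the genus increases by one. Use $q=P_w+k$ as integration variable. The two words then have momenta $q$ and $P_{ww'}-q$, and the phase is $e^{-iq\wedge P_{ww'}}$. Tangential derivatives of the result, now taken at fixed $q$, leave the phase fixed and are tangential for the integrand. From $y\le2y_{\rm in}$ and $\vartheta|q_\perp|\le y_{\rm in}$ we get
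\begin{equation}
(1+\kappa y_{\rm in})^{-\nu-2}\le C(1+\kappa y)^{-\nu}(1+\kappa\vartheta|q_\perp|)^{-2}.
\end{equation}
A sum of word momenta of the integrand is either such a sum for the result, or is $\pm(q-Q)$ for one of finitely many vectors $Q$ independent of $q$. Thus
\begin{equation}\label{Lin}
L_{\rm in}\le2L+\sum_Q\ln_+\frac{\kappa}{|q_\perp-Q_\perp|}.
\end{equation}
On any ball of radius $3\kappa$ we have
\begin{equation}
\int d^3q\,L_{\rm in}^{2a}\le C\kappa^3L^{2a},\qquad
\int\frac{d^3q}{(1+\kappa\vartheta|q_\perp|)^{4}}\le\frac{C\kappa^3}{(1+\vartheta\kappa^2)^{2}} .
\end{equation}
The Cauchy-Schwarz inequality bounds the $q$ integral by $C\kappa^3L^a(1+\vartheta\kappa^2)^{-1}$. This supplies the factor $\eta_\gamma$ required by the new handle. $\Box$

\section{Effective action}\label{ea}

On the linear subspace $y=0$ the coefficient functions are smooth, so they can be expanded at $p=0$. Let $\cT_1$ keep the Taylor terms whose fields and derivatives have total dimension one. These are the mass terms (\ref{rel}). Let $\cT_2$ keep the Taylor terms of total dimension two \emph{and genus zero}. Both projections are defined to be zero where $y\ne0$.

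Let $S_{\rm ren}=S+O(g^2)$ be any rigidly invariant local functional of dimension two and genus zero, with coefficients independent of $\Theta$. One may take $S_{\rm ren}=S$; the freedom allows for finite renormalizations. We impose
\begin{equation}\label{cond}
\cT_2S_\mu=\cT_2S_{\rm ren},\qquad \lim_{\kappa\to0}\cT_1S_\kappa=0 .
\end{equation}
The second condition says that the theory is massless. Momenta are called nonexceptional if no proper nonempty subset of them sums to zero. Nothing is required of their images under $\Theta$.

\medskip\noindent{\bf Theorem 1.} \emph{The following statements hold for all $N$, $N_f$ and $\lambda$, at every order in $g^2$.}

\emph{(a) The conditions (\ref{cond}) are met by a bare action
\begin{equation}\label{bare}
S_\Lambda=S+\cT_2S_{\rm ct}+\delta m\,\Tr\!\int d^5z\,\bar\phi\phi ,
\end{equation}
where $S_{\rm ct}$ consists of the genus-zero marginal counterterms of the commutative model.}

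\emph{(b) Every coefficient function has a limit as $\Lambda\to\infty$. At nonexceptional momenta it has a further limit as $\kappa\to0$.}

\emph{(c) If $p/\sigma$ lies in a fixed compact set of nonexceptional momenta, with $\sigma>0$ arbitrary, this limit obeys
\begin{equation}\label{main}
|V(p)|\le C\,\sigma^\omega\Big(2+\Big|\ln\frac\sigma\mu\Big|+\big|\ln\vartheta\mu^2\big|+\ln_+\frac1{\mu y_0}\Big)^a ,
\end{equation}
with $C$ and $a$ independent of $p$, $\sigma$ and $\Theta$.}

\medskip
Thus no function grows faster than a power of a logarithm when $\Theta$, or $\Theta$ applied to a sum of momenta, tends to zero. In particular, the coefficient of $\Tr\Gamma_\alpha\Tr\Gamma_\beta$ is bounded by $|p|$ times logarithms.

The multi-trace terms in $\cT_2S_{\rm ct}$ are supported on $y=0$. At generic external momenta such a vertex contributes only if the momentum through each of its traces vanishes identically. In a 1PI graph this requires two traces with two legs each, one of them closed into a tadpole. Rigid invariance leaves only $(\Tr\bar\phi\phi)^2$, whose tadpole is one more contribution to the matter mass. This mechanism was noticed for scalar fields in Ref.~\cite{CR}.

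\subsection{Removal of the ultraviolet cutoff}\label{uv}

Let $Y=\delta_KS_\kappa$. We expand $Y$ as in (\ref{exp}), with one leg $K$ and at most one undifferentiated leg $b$, both of dimension zero. Let $v$ be the momentum of $K$. We prove three statements by induction on the loop order $\ell$.
\begin{enumerate}
\item[(I)] The coefficient functions of $S_\kappa$ are of class $\cO$. They converge pointwise, together with their tangential derivatives, as $\Lambda\to\infty$.
\item[(II)] $Y=0$ when $v=0$.
\item[(III)] For $\Theta v\ne0$ and $\kappa\ge|v|$, a coefficient function of $Y$ of dimension $\omega$ lies in $|v|\,\cO(\omega-1)$, with derivatives taken at fixed $v$.
\end{enumerate}
They hold for $\ell=0$ by (\ref{S}) and (\ref{tree}). Assume them at all orders below $\ell$.

\emph{Step 1: integration of the flow.} Let $F$ be the right side of (\ref{flow}) at order $\ell$. It is a finite sum of loops, each made of $\dot R$ and a chain of lower-order functions joined by propagators. Since $\dot R$ is supported in $|k|\le2\kappa$, the Lemma gives $\partial_\kappa V\in\cO(\omega-1)$. The solution of (\ref{flow}) and (\ref{cond}) is
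\begin{equation}\label{sol}
S^{(\ell)}_\kappa=S_\Lambda^{(\ell)}-\int_\kappa^\Lambda\! d\kappa'F,\qquad
S_\Lambda^{(\ell)}=\cT_2S^{(\ell)}_{\rm ren}+\int_\mu^\Lambda\! d\kappa'\,\cT_2F+\int_0^\Lambda\! d\kappa'\,\cT_1F .
\end{equation}
We bound $\partial^uV$ in order of increasing $e=\omega-|u|$. In (\ref{class}), every factor other than the power of $\kappa$ and $L^a$ is nonincreasing in $\kappa$.
\begin{enumerate}
\item[(i)] If $e<0$, the bare value vanishes. We use $\int_\kappa^\infty d\kappa'\,\kappa'^{\,e-1}L(\kappa')^a\le C\kappa^eL^a$.
\item[(ii)] If $e=0$ and either $y\ne0$ or $\gamma>0$, the bare value again vanishes. The integral of $d\kappa'/\kappa'$ is now cut off by a spare power of $(1+\kappa'y)^{-1}$ or by $\eta_\gamma$. The cost is a factor $1+\ln_+(1/\kappa y)$ or $1+\ln_+(1/\vartheta\kappa^2)$. Both are at most $CL$, because $y\ge y_0$ when $y\ne0$.
\item[(iii)] If $e=0$, $y=0$ and $\gamma=0$, the value at $p=0$ is a constant plus an integral from $\mu$ to $\kappa$. It is at most $CL^{a+1}$.
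\item[(iv)] If $e=1$ and $y=0$, the value at $p=0$ is an integral from $0$ to $\kappa$. It is at most $C\kappa L^a\eta_\gamma$, because $\eta_\gamma(\kappa')\le(\kappa/\kappa')^{1/2}\eta_\gamma(\kappa)$ for $\kappa'\le\kappa$.
\end{enumerate}
In (iii) and (iv) we pass to general $p$ by integrating the next derivative along the ray from the origin, which stays inside $y=0$.

Only the case $e=1$, $y\ne0$ is left. By (\ref{rel}) it concerns the function $M$ in
\begin{equation}\label{M}
\int d^2\theta\;\Tr\Gamma^\alpha(-p)\,\big[M_{\alpha\beta}(p)+Z_{\alpha\beta}(p)D^2\big]\,\Tr\Gamma^\beta(p),\qquad\Theta p\ne0 .
\end{equation}
Its integral in (\ref{sol}) converges as $\Lambda\to\infty$, but direct estimation gives only $1/|\Theta p|$ times logarithms. We improve this in Step 3. In all five cases the integrands have integrable majorants independent of $\Lambda$, so dominated convergence proves the second half of (I).

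\emph{Step 2: rigid invariance.} Let $U$ be the linear part of the affine map $\Phi\mapsto\delta_K\Phi$, and put $\rho=RU+U^TR$. Differentiating $Y$ twice gives $Y''=\delta_KS_\kappa''+S_\kappa''U+U^TS_\kappa''$. It follows that $\delta_KG=UG+GU^T-G(Y''+\rho)G$, and hence
\begin{equation}\label{Yflow}
\partial_\kappa Y=\frac{g^2}2\STr\big[\dot\rho\,G-\dot R\,G\,(Y''+\rho)\,G\big].
\end{equation}
By (\ref{R}), $\rho$ is a single-trace vertex with three legs and no spinor derivatives. Its coefficient is proportional to $r(k+v)-r(k)$, with an extra factor $\kappa$ for the field $b$.

For $v=0$ we have $\rho=0$, and $Y''=0$ at lower orders. Therefore $F$ is rigidly invariant. A rigid variation preserves the dimension, the genus and the word momenta, so it commutes with $\cT_1$ and $\cT_2$. Equation (\ref{sol}) now gives (II) at order $\ell$. The two gauge structures in (\ref{rel}) vary into independent nonzero terms of the form $\Gamma\,DK$. Hence $\cT_1F$ contains only $\Tr\bar\phi\phi$, and the bare action has the form (\ref{bare}).

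\emph{Step 3: cancellation of the pole.} Let $\Theta v\ne0$ and $\kappa\ge|v|$. By the mean value theorem, $\rho$ and $\kappa\dot\rho$ obey the bound in (III). Moreover $\dot\rho$ is supported in $|k|\le3\kappa$. Each term of (\ref{Yflow}) at order $\ell$ contains exactly one factor $\rho$, $\dot\rho$ or lower-order $Y''$. The proof of the Lemma applies with $v$ held fixed, and shows that the coefficient functions of $\partial_\kappa Y$ lie in $|v|\,\cO(\omega-2)$.

Consider the terms of $Y$ in which $K$ is alone in its trace. They arise only from the replacement $\Tr\Gamma_\alpha\to\Tr D_\alpha K$ in $S_\kappa$, so they have no undifferentiated $b$. They have $y\ge|\Theta v|>0$, so they vanish at $\kappa=\Lambda$. They have at least one further leg, so the integer $\omega$ is at most $1$. Cases (i) and (ii) therefore apply, with $\omega-1$ in place of $\omega$, and prove (III) for these terms.

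Now replace $\Gamma^\beta(p)$ by $D^\beta K(p)$ in (\ref{M}). The operator $D^2D^\beta$ is a single spinor derivative times a factor linear in $p$. So, up to a constant factor, the coefficient of $\Tr\Gamma^\alpha\,\Tr D^\beta K$ in $Y$ is $M_{\alpha\beta}$ plus a term linear in $p$ and in $Z$. This coefficient lies in $|p|\,\cO(0)$, and $Z\in\cO(0)$ by Step 1. We conclude that
\begin{equation}\label{Mbound}
|M(p)|\le C\,|p|\,L^a(1+\kappa y)^{-\nu}\eta_\gamma\qquad\text{for }\kappa\ge|p| .
\end{equation}
For $\kappa<|p|$ we integrate $\partial_\kappa M\in\cO(0)$ from $\min(|p|,\Lambda)$ down to $\kappa$. This gives (\ref{Mbound}) with an additional power of $1+|p|/\kappa$. Since $|p|\le\kappa(1+|p|/\kappa)$, we have $M\in\cO(1)$. This completes (I).

\emph{Step 4: the remaining terms of $Y$.} The functional $Y$ is obtained from $S_\kappa$ by replacing one leg with a polynomial vertex. By (I) and part (a) of the Lemma, it is of class $\cO$. Suppose that $K$ shares its word with another leg. Changing $v$ and compensating on that leg is then a tangential variation. The function vanishes at $v=0$ by (II). The mean value theorem gives the factor $|v|/\kappa$ needed for (III), and the induction is complete.

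Finally, the proof of the Lemma shows that a function with $\gamma=0$ and $y=0$ is built only from functions with $\gamma=0$ and $y=0$, and that all extra phases then equal one. These functions obey the same recursion and the same conditions as the genus-zero functions at $\Theta=0$. They therefore coincide with them on $y=0$, which proves part (a) of the theorem.

\subsection{Removal of the infrared cutoff}\label{ir}

We set $\Lambda=\infty$ and choose units with $\sigma=1$. As in commutative massless theories~\cite{BDM,KK}, we must also bound functions with some small momenta. We pass to component fields. All components of $\Gamma_\alpha$, $\phi$ and $B_m$ have dimension $d_i\ge1/2$. A component function obeys (\ref{class}) with $\omega=3-\sum_id_i$, and a component propagator has dimension $d_i+d_j-3$.

Fix a constant $A$ and a compact set of nonexceptional configurations. Consider a function with at least two \emph{hard} legs, whose momenta lie within $A\kappa$ of one of these configurations. It may also have \emph{soft} legs, with momenta at most $A\kappa$ and total dimension $d_s$. We claim that
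\begin{equation}\label{irb}
|V|\le C\,\kappa^{\min(0,\,1-d_s)}\,\bar L^a,\qquad \bar L=L(1)+|\ln\kappa|,\qquad\kappa\le1 .
\end{equation}
We use induction on $\ell$, for all $A$ and all compact sets at once. The claim is clear at tree level. For any fixed $\kappa_0>0$ it follows from (\ref{class}) when $\kappa\ge\kappa_0$. We choose $\kappa_0$ so small that, for $\kappa\le\kappa_0$, every line carrying a proper partial sum of the hard momenta has momentum bounded away from zero.

Take $\kappa\le\kappa_0$ and open a loop of (\ref{flow}) at $\dot R$. A line of the chain is soft if the vertices before it contain none or all of the hard external legs. Otherwise it is hard, and its propagator is bounded. The vertices with hard legs thus form one consecutive segment. The hard momenta at each of them are sums over the blocks of a partition of the hard external legs, so they are again nonexceptional.

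The segment ends in two soft loop legs, of dimensions $d'$ and $d''$, with $d'+d''\ge1$. Let $d_1$ be the total dimension of the soft external legs attached to the segment. For $x_j\ge0$ we have $\sum_j\min(0,1-x_j)\ge\min(0,1-\sum_jx_j)$. By induction the segment is therefore bounded by $\kappa^{1-d_1-d'-d''}$ times logarithms.

The rest of the loop has $m$ soft vertices, counting $\kappa\dot R$, and $m+1$ soft propagators. The dimensions of their common legs cancel. Together with $d^3k$ they give the power
\begin{equation}
3+3m-3(m+1)+d'+d''-(d_s-d_1)=d'+d''+d_1-d_s .
\end{equation}
The logarithms are integrable in $k$, as in (\ref{Lin}). Hence
\begin{equation}
|\partial_\kappa V|\le C\,\kappa^{-d_s}\bar L^a .
\end{equation}
The conditions on the momenta remain true when $\kappa$ is increased. We may therefore integrate down from $\kappa_0$, which proves (\ref{irb}).

Without soft legs, $\partial_\kappa V$ is integrable at $\kappa=0$. The limit exists and is at most $CL(1)^a$. The coefficient functions in (\ref{exp}) are particular component functions, so restoring $\sigma$ gives (\ref{main}). This proves Theorem 1. $\Box$

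\section{Slavnov-Taylor identities}\label{st}

Theorem 1 used only the rigid part of the gauge symmetry. We now study the full symmetry, in the linear gauges of Ref.~\cite{BL}:
\begin{equation}\label{lin}
S=S_{\rm cl}+s\,\Tr\!\int d^5z\;\bar c\,(D^\alpha\Gamma_\alpha+\xi b)+\sum_\Phi\Tr\!\int d^5z\;\Phi^*s\Phi .
\end{equation}
Here $s$ is the BRST operator, with $s\bar c=b$ and $sb=0$, and the $\Phi^*$ are sources. In the ${\cal N}=2$ model we add to $s$ the second supersymmetry, $\delta\phi\propto\epsilon^\alpha\nabla_\alpha\phi$ and $\delta\Gamma_\alpha\propto\epsilon_\alpha\phi\bar\phi$. The constant $\epsilon^\alpha$ is commuting and has ghost number one. This transformation is gauge covariant, so $s^2=0$ to first order in $\epsilon$, which is the order we keep. In the regulator (\ref{R}) we add $\bar c\,r\,c$ and replace the last term by $\pm b\,r\,b/2\kappa$, with the sign of $\xi$ (either sign if $\xi=0$).

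We assign dimension $1/2$ to $c$ and $\bar c$, dimension $1$ to $b$ and the sources, and dimension $0$ to $\epsilon$. The interactions do not contain $b$. They contain $\bar c$ only through a shift of $\Gamma^{*\alpha}$ by $D^\alpha\bar c$. The flow preserves both facts. Grassmann parity again makes $\omega$ an integer. By ghost number conservation, the structures with $\omega>0$ and at least two legs are still those in (\ref{rel}). We now keep one-leg terms, and include them in $\cT_1$ and $\cT_2$.

In the presence of the regulator, the Slavnov-Taylor identity reads $X=0$, where
\begin{equation}\label{X}
X=\int\frac{\delta S_\kappa}{\delta\Phi}\,\frac{\delta S_\kappa}{\delta\Phi^*}-g^2\,\STr\Big[R\,G\,\frac{\delta^2S_\kappa}{\delta\Phi\,\delta\Phi^*}\Big]
\end{equation}
and grading signs are understood. For any solution of (\ref{flow}) one has~\cite{Ell}
\begin{equation}\label{Xflow}
\partial_\kappa X=-\frac{g^2}2\STr\big[\dot R\,G\,X''G\big].
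\end{equation}
This identity is algebraic. With $g=1$ and sources $J$ for the fields, the generating functional is annihilated by $\partial_\kappa+\frac12\delta_J\dot R\,\delta_J$. This operator commutes with $(J-R\,\delta_J)\,\delta_{\Phi^*}$, and (\ref{Xflow}) is the Legendre transform of that statement.

We work directly at $\Lambda=\infty$. We prescribe $\cT_2S_\mu$ and require $\cT_1S_\kappa\to0$ as $\kappa\to0$. We also require that $M$, and the derivatives in cases (i) and (ii), vanish as $\kappa\to\infty$. This says that there are no counterterms with $y\ne0$ and no marginal counterterms of higher genus. We make one assumption, which concerns only the ordinary model:
\begin{enumerate}
\item[(H)] At $\Theta=0$, the values $\cT_2S_\mu$ can be chosen so that the genus-zero part of $X$ vanishes.
\end{enumerate}
This is the usual absence of perturbative anomalies in three dimensions, and we do not rederive it. Algebraic treatments of closely related models are given in Refs.~\cite{Col,MPR}.

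\medskip\noindent{\bf Theorem 2.} \emph{Assume (H), and use the same values $\cT_2S_\mu$ for $\Theta\ne0$. Then the solution of the flow exists at every order and satisfies $X=0$ for every genus and trace structure. At nonexceptional momenta it has a limit as $\kappa\to0$, which obeys (\ref{main}).}

\medskip\noindent\emph{Proof.} Suppose that, below order $\ell$, $S_\kappa$ is of class $\cO$ and $X=0$. This holds at tree level. Step 1 of Sec.~\ref{uv} constructs $S_\kappa^{(\ell)}$ and shows that it is of class $\cO$, except possibly for $M$. By (\ref{Xflow}), $X^{(\ell)}$ does not depend on $\kappa$. The function $M^{(\ell)}$ enters $X^{(\ell)}$ only in the first term of (\ref{X}), joined to a classical vertex, and only where $y\ne0$. All other contributions are of class $\cO$ by the Lemma.

Where $y\ne0$, every contribution tends to zero as $\kappa\to\infty$. Hence $X^{(\ell)}=0$ there. Since $s\Gamma_\beta=D_\beta c+\cdots$, the coefficient of $\Tr\Gamma^\alpha\,\Tr D^\beta c$ in $X^{(\ell)}$ is a nonzero multiple of $M^{(\ell)}_{\alpha\beta}$ plus terms in $\cO(1)$. Its vanishing gives $M^{(\ell)}\in\cO(1)$.

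Where $y=0$, we apply (\ref{class}) to the $\kappa$-independent functional $X^{(\ell)}$, in the manner of Ref.~\cite{FHH}. Letting $\kappa\to\infty$ shows that all derivatives of negative dimension vanish, so the coefficient functions are polynomials. Their coefficients of positive dimension vanish, as we see by letting $\kappa\to0$ at $p=0$. Their dimensionless coefficients with $\gamma>0$ vanish because $L^a\eta_\gamma\to0$ as $\kappa\to\infty$. Those with $\gamma=0$ equal the commutative ones, which vanish by (H). This closes the induction.

All components of the interacting fields and sources have dimension at least $1/2$, so Sec.~\ref{ir} applies without change. $\Box$

\medskip
The counting of Sec.~\ref{ir} bounds the second term of (\ref{X}) by $C\kappa^{3/2}\bar L^a$ at nonexceptional momenta, the extra half power being the dimension of $s$. The regulator therefore drops out of the identity as $\kappa\to0$.

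We end by showing that the logarithms in Theorem 2 cannot be omitted. Consider the $\Gamma^*c$ function, which determines the ghost self-energy, at order $g^4N_f$. It is given by the one-loop graph with a matter loop inserted in the gauge line. The matter loop is a nonzero multiple of the transverse Maxwell-like term $N_fW^\alpha W_\alpha/|k|$. For every $\xi$, the corrected gauge line is then proportional to the transverse projector divided by $|k|$:
\begin{equation}
\frac{N_f}{|k|}\Big(C_{\alpha\beta}\pm\frac{k_{\alpha\beta}D^2}{k^2}\Big)\delta_{12},\qquad\delta_{12}=\delta^2(\theta_1-\theta_2).
\end{equation}
The ghost line is proportional to $D^2\delta_{12}/(k+p)^2$. By transversality, the spinor derivative in the ghost vertex can be moved onto the external $c$. In the term with $k_{\alpha\beta}$, the product of the two factors $D^2\delta_{12}$ depends only on $p$, and the integral converges absolutely. In the other term we use $\delta_{12}D^2\delta_{12}=\delta_{12}$ and obtain a nonzero multiple of
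\begin{equation}
g^4N_f\int d^2\theta\int\frac{d^3k}{|k|\,(k+p)^2}\Big[N\,\Tr\big(\Gamma^{*\alpha}D_\alpha c\big)-\cos(2k\wedge p)\,\Tr\Gamma^{*\alpha}\,\Tr D_\alpha c\Big].
\end{equation}
The single-trace part has a logarithmic UV divergence, of the kind found in commutative Chern-Simons-matter theories~\cite{CSW}. The double-trace part contains
\begin{equation}
\int d^3k\,\frac{\cos(2k\wedge p)}{|k|\,(k+p)^2}=-4\pi\ln\big(|p|\,|\Theta p|\big)+O(1),\qquad|p|\,|\Theta p|\to0 .
\end{equation}
So in these gauges the ${\cal N}=2$ model needs a wave function renormalization and has logarithmic UV/IR mixing at two loops, even for $U(1)$.

\section{Concluding remarks}\label{cr}

The one-loop cancellation found in Ref.~\cite{BL} extends to all orders, to all 1PI functions and to all groups $U(N)$. It does not depend on the second supersymmetry. Gauge invariance in ${\cal N}=1$ superspace supplies a factor of the external momentum in the only function that could have a pole, and fundamental matter has no such function. Since the marginal counterterms have genus zero, the renormalization group functions are those of the planar commutative model.

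Some questions remain. The full Slavnov-Taylor identities were obtained only in the linear gauges and under the assumption (H). The mass counterterm $\delta m$ may depend on $\vartheta$, and we have not decided whether its higher-genus part vanishes at the ${\cal N}=2$ point. Finally, the logarithm in our example belongs to a gauge-dependent function. The commutative ${\cal N}=2$ model is superconformal~\cite{GY}, so the logarithms may well cancel in its current correlators, but our bounds do not establish this.

\appendix

\section{Regulated propagators}\label{app1}

We show that the regulated kinetic operator, a finite matrix on the component fields, is invertible for all $p$.

For $p\ne0$ the eigenvalues of $D^2$ are $\pm i|p|$. The matter operator $D^2+r$ is therefore invertible, and so is the ghost operator of Sec.~\ref{st}. Write $\Gamma_\alpha=\Gamma^T_\alpha+D_\alpha\psi$ with $D^\alpha\Gamma^T_\alpha=0$. On $\Gamma^T_\alpha$ the operator is $r-D^2$, which is invertible. On $(\psi,b)$ it is
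\begin{equation}
\begin{pmatrix}-2rD^2&p^2\\p^2&\kappa r\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}-2rD^2&2D^2\\2D^2&2\xi\pm r/\kappa\end{pmatrix}
\end{equation}
for the actions (\ref{S}) and (\ref{lin}) respectively. The determinants are $-2\kappa r^2D^2-p^4$ and $-2D^2[r(2\xi\pm r/\kappa)+2D^2]$. Neither vanishes at $D^2=\pm i|p|$.

At $p=0$ the terms without spinor derivatives form an invertible mass matrix. The other terms lower the degree in $\theta$, so the sum is again invertible.

The inverse is thus smooth in $p$. It is a combination of $1$, $D_\alpha$ and $D^2$, whose coefficients are jointly homogeneous in $(p,\kappa)$ and independent of $\kappa$ for $|p|\ge2\kappa$. A coefficient $f$ of dimension $d$ therefore obeys
\begin{equation}\label{prop}
|\partial^uf|\le C\,\kappa^{d-|u|}(1+|p|/\kappa)^a .
\end{equation}

\section{Noncommutative phases}\label{app2}

The definition of the planar phase gives $E(ww')=E(w)E(w')\,e^{iP_w\wedge P_{w'}}$. Repeated use of this rule yields
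\begin{align}
E(w'w)&=E(ww')\,e^{-2iP_w\wedge P_{ww'}},\label{ph1}\\
E(w,k)\,E(-k,w')&=E(ww')\,e^{-i(P_w+k)\wedge(P_{w'}-k)},\label{ph2}\\
E(k,w,-k,w')&=E(w)\,E(w')\,e^{2ik\wedge P_w+iP_w\wedge P_{w'}} .\label{ph3}
\end{align}
These are the rules of Ref.~\cite{Filk}, written for words with nonzero total momentum. The matrix indices follow the same pattern: a contraction between two traces merges them, and a contraction inside a trace splits it.

\end{document}
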